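# Short, computer-free proofs of the Burton–Paixão–Spreer lower bounds for vertex normal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burton, Paixão and Spreer proved five exponential lower bounds on the number and size of vertex normal surfaces in triangulated 3-manifolds. We give short proofs of all five that can be checked by hand. Two of the bounds improve. Their computer-assisted bound of $2.3715^n$ vertex surfaces in bounded triangulations becomes $2.48^n$, and the surfaces we count are all discs, for which the previous base was $2$. Their bound on coordinates in closed triangulations gains two Fibonacci steps.

## 1. Introduction

Burton [1] constructed closed triangulations with $n$ tetrahedra, many vertices and $\Theta(17^{n/4})$ vertex normal surfaces. The main theoretical result of Burton, Paixão and Spreer [2] is the following set of bounds. Here $F_1=F_2=1, F_3=2,\dots$ are the Fibonacci numbers.

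| Result in [2] | Setting | Bound | Method in [2] |
|---|---|---|---|
| Theorem 1 | closed, one vertex | exactly $2^n$ vertex surfaces | vertex surfaces of a block, combined as in [1] |
| Theorem 4 | a ball $P_n$ | exactly $2^{n+1}+\binom{n+2}2$ vertex discs | four recurrences |
| Corollary 3 | bounded, $n=12\cdot2^j-1$ | at least $2.3715^n$ vertex surfaces | computer enumeration of 61,526 surfaces, then a recursion with a case analysis of links |
| Theorem 5 | bounded, one vertex | a vertex disc with maximum coordinate $F_{n+1}$ | induction from a computer-checked base case |
| Theorem 6 | closed, one vertex, $n\ge5$ | a coordinate $\ge F_{n-3}$, doubled if $n\not\equiv2 \pmod 3$ | computer enumeration in a four-tetrahedron plug, then a compatibility analysis |

I know of no later simplification or improvement of these results. The five parts of the following theorem imply the five rows, in order.

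**Theorem.** *There are triangulations of 3-manifolds with $n$ tetrahedra as follows.*

**(a)** *For $n\ge1$, a closed one-vertex triangulation $A_n$ with exactly $2^n$ vertex normal surfaces, of which $\binom nk$ have genus $k$.*

**(b)** *For $n\ge1$, a ball $P_n$ with exactly $2^{n+1}+\binom{n+2}2$ vertex normal surfaces, all of them discs.*

**(c)** *For $n=11,23,47$ and all $n\ge52$, a bounded triangulation with more than $2.45^n$ vertex normal discs. For $n\equiv9\pmod{19}$, one with more than $75^{4n/19}>2.48^n$ vertex normal discs.*

**(d)** *For $n\ge1$, a bounded one-vertex triangulation $B_n$ with a vertex normal disc of maximum coordinate $F_{n+1}$.*

**(e)** *For $n\ge4$, a closed one-vertex triangulation $C_n$ with a vertex normal surface of maximum coordinate $F_{n-1}$ if $n\equiv2\pmod 3$, and $2F_{n-1}$ otherwise.*

**What is new.** Parts (c) and (e) are stronger than the results of [2] and use different triangulations. In (c), the enumeration and the recursion give way to a product of independent local choices, counted by $3^3+3\cdot4\cdot2\cdot2=75$. In (e), the enumeration gives way to seven equalities between single coordinates.

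Parts (a), (b) and (d) use the triangulations of [2]. In (a) we solve the matching equations outright and find a cube. We also prove that $A_n$ is a manifold, which [2] states without proof. In (b) a direct count replaces the recurrences. Part (d) is the unique-extension argument of [2], in a notation that reduces it to one line.

The idea of closing $B_n$ with a plug comes from [2]. Layered solid tori, and one-vertex handlebodies of the size used in Section 5, are due to Jaco and Rubinstein [3]. We construct directly what we need, and use no result of [1], [2] or [3]. The census computations of [2] are outside the scope of this paper.

## 2. Conventions and three standard facts

A *triangulation* is a finite set of tetrahedra with some faces glued affinely in pairs. It is *closed* if all faces are glued, and *bounded* otherwise. Each tetrahedron has ordered vertices $0<1<2<3$, and **all our gluings preserve this order**. Thus a gluing is specified by its two faces, and no edge is identified with itself in reverse.

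In a tetrahedron, $t_i$ counts the normal triangles cutting off vertex $i$, and $q_{0j}$ counts the normal quadrilaterals separating edge $0j$ from the opposite edge. The numbers of normal arcs at the three corners of each face are

$$
\begin{array}{c|ccc}
012 & t_0+q_{03} & t_1+q_{02} & t_2+q_{01}\\
013 & t_0+q_{02} & t_1+q_{03} & t_3+q_{01}\\
023 & t_0+q_{01} & t_2+q_{03} & t_3+q_{02}\\
123 & t_1+q_{01} & t_2+q_{02} & t_3+q_{03}
\end{array}\tag{1}
$$

The *matching equations* say that glued faces have equal rows. By a *solution* we mean a non-negative real solution; these form a cone in $\mathbb R^{7n}$. A solution is *admissible* if it uses at most one quadrilateral type in each tetrahedron. Normal surfaces correspond to admissible integer solutions (Haken [4]). A *vertex (normal) surface* is one that lies on an extreme ray of the cone and whose coordinates have greatest common divisor $1$.

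**Fact 1 (supports).** *A nonzero solution $x$ lies on an extreme ray if and only if every solution supported within the support of $x$ is a multiple of $x$.*

*Proof.* If $x=y+z$ in the cone, then $y$ and $z$ are supported within the support of $x$. Conversely, if $y$ is so supported, then $x=\varepsilon y+(x-\varepsilon y)$ is a sum in the cone for small $\varepsilon>0$. ∎

**Fact 2 (manifolds).** *A one-vertex triangulation with $n$ tetrahedra is a 3-manifold if either*

1. *it is closed and has at least $n+1$ edges, or*
2. *it has exactly $(4n+2)/3$ boundary faces.*

*Proof.* The vertex link is a connected surface made of $4n$ triangles, and we must show that it is a sphere or a disc. In case 1, if there are $E$ edges, the link is closed with Euler characteristic $2E-6n+4n\ge2$, so it is a sphere. In case 2 there are $(4n-1)/3$ face gluings, and hence $4n-1$ gluings between the triangles of the link. The triangles are therefore joined in the pattern of a tree, and form a disc. ∎

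We may attach a new tetrahedron to a 3-manifold along a disc consisting of one boundary face (*stacking*), or of two distinct boundary faces joined across a common edge (*layering*).

**Fact 3 (collars).** *Stacking and layering preserve the homeomorphism type of the manifold. If a normal surface is extended by pieces that each meet the attaching disc in one connected arc, its homeomorphism type is also preserved.*

*Proof.* The new tetrahedron can be realised as the region under the graph of a continuous non-negative function in an outer collar of the boundary. Adding it only pushes the boundary outwards. The same holds, one dimension lower, for each new piece of the surface. ∎

## 3. Proof of (a): a cube

Take tetrahedra $\Delta_i$ for $i\in\mathbb Z/n$, and form $A_n$ by the gluings
$$\Delta_i(013)=\Delta_i(023),\qquad \Delta_i(012)=\Delta_{i+1}(123).$$
This is the triangulation of [2], with its vertex labels $1,2,3,0$ renamed $0,1,2,3$.

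The first gluing identifies vertices $1$ and $2$ of $\Delta_i$. The second then identifies all vertices. Edge $03$ of $\Delta_i$ is glued only to itself, so these $n$ edges and any other one give $n+1$ distinct edges. By Fact 2, $A_n$ is a closed manifold.

By (1), the first gluing says exactly that $t_1=t_2$ and $q_{01}=q_{02}$. So the admissible solutions form the face of the cone on which all $q_{01}$ and $q_{02}$ vanish. In $\Delta_i$, write $h_i=t_1=t_2$ and $q_i=q_{03}$. The second gluing reads
$$\big(t_0^{(i)}+q_i,\ h_i,\ h_i\big)=\big(h_{i+1},\ h_{i+1},\ t_3^{(i+1)}+q_{i+1}\big).$$
Hence all $h_i$ have a common value $h$, and $t_0^{(i)}=t_3^{(i)}=h-q_i$. The only remaining conditions are
$$0\le q_i\le h\qquad\text{for all } i.$$
This is the cone over an $n$-dimensional cube. Its $2^n$ extreme rays give the vertex surfaces: $h=1$ and $q\in\{0,1\}^n$.

Such a surface bounds a regular neighbourhood of the vertex together with the loops $\Delta_i(03)$ for which $q_i=1$. The manifold is orientable, since each gluing pairs faces of opposite sign in $\partial[0123]=[123]-[023]+[013]-[012]$. So this neighbourhood is a handlebody of genus $\sum q_i$, and exactly $\binom nk$ of the surfaces have genus $k$. ∎

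## 4. Proof of (b): chains

Let $P_n$ be the simplicial ball with vertices $a<b<v_0<\dots<v_n$ and tetrahedra $ab\,v_{i-1}v_i$ for $1\le i\le n$. This is the path triangulation of [2].

The tetrahedra are glued in a row, and a normal piece has at most one arc in each face. So a connected normal surface is a chain of pieces, one in each of several consecutive tetrahedra, and is a disc. On its support, the matching equations equate the coordinates of consecutive pieces, so it is a vertex surface by Fact 1. Conversely, a vertex surface is connected, by Fact 1 applied to a component. It remains to count the chains.

A chain that meets $ab$ meets every triangle $ab\,v_i$, in an arc cutting off $a$ or $b$. These $n+1$ choices are free and determine the chain: in each tetrahedron, the four pieces meeting $ab$ realise the four pairs of choices once each. This gives $2^{n+1}$ chains.

A chain that misses $ab$ consists of pieces cutting off a vertex $v_i$ or an edge $v_{i-1}v_i$. So it surrounds a path $v_i\cdots v_j$ with $0\le i\le j\le n$, and each such path occurs once. This gives $\binom{n+2}2$ chains. ∎

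## 5. Proof of (c): extending the vertex link

We start from one disc, a vertex link, and extend it in many ways.

**Stacking Lemma.** *Suppose a vertex disc $S$ has $r$ types of arc on a boundary face. After stacking on that face, $S$ has at least $r+1$ extensions to a vertex disc.*

*Proof.* Either continue every arc by a triangle, or choose one of the $r$ types, continue its arcs by quadrilaterals, and continue the others by triangles. Each result is admissible, and is a disc by Fact 3. It uses only one new piece type for each arc type. So a solution within its support is determined by its restriction to the old triangulation, and that restriction is a multiple of $S$. The coordinates still have greatest common divisor $1$, so Fact 1 applies. ∎

**The core.** Let $B_1$ be one tetrahedron with $012$ glued to $123$. It has one vertex and two boundary faces. Put $H_0=B_1$. For $k\ge1$, form $H_k$ from $P_{2k}$, which has $4k+2$ boundary faces, by attaching a copy of $B_1$ along its face $013$ to each of
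$$ab\,v_0,\quad a\,v_1v_2,\quad a\,v_3v_4,\quad\dots,\quad a\,v_{2k-1}v_{2k}.$$
Each copy identifies the three vertices of the face it covers, and supplies one new boundary face. So $H_k$ has one vertex, $3k+1$ tetrahedra and $4k+2$ boundary faces.

By Fact 2, $H_k$ is a manifold whose vertex link $L$ is a disc. When all quadrilateral coordinates vanish, the matching equations equate the coordinates of adjacent triangles. Hence $L$ is a vertex disc. It has all three arc types on every boundary face.

**The caps.** Stack a tetrahedron $wxyz$ on a boundary face $xyz$ of $H_k$. The lemma gives four extensions of $L$.

* One uses three triangles. It has two arc types on each of the three new faces.
* Three use a quadrilateral. If it separates $wx$ from $yz$, there are three arc types on $wyz$. There is only one on $wxy$ (at $y$), and only one on $wxz$ (at $z$). The other two cases are symmetric.

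Now stack on all three new faces, to get a *large cap* of four tetrahedra, or on two of them, to get a *small cap* of three. The numbers of extensions given by the lemma are
$$3^3+3\,(4\cdot2\cdot2)=75\quad\text{(large)},\qquad 3^2+(4\cdot2+4\cdot2+2\cdot2)=29\quad\text{(small)}.$$

Put large caps on $\ell$ boundary faces of $H_k$, and small caps on the rest. Choices in different caps are independent. We obtain a bounded manifold with
$$n=15k+7+\ell\qquad(0\le\ell\le4k+2)$$
tetrahedra and at least $29^{4k+2}(75/29)^{\ell}$ vertex discs. This number exceeds $2.45^n$, because
$$29^4>2.45^{15},\qquad 29^2>2.45^7,\qquad 75/29>2.45.$$
The intervals $[15k+7,\,19k+9]$ contain $23$, $47$ and every integer $n\ge52$. If all caps are large, then $n=19k+9$ and the count is $75^{4k+2}>75^{4n/19}$.

For $n=11$, start from $H_0$ with two large caps, which has nine tetrahedra. Fix a boundary edge $e$ of $H_0$. All $75^2$ discs meet $e$, and stacking leaves $e$ in the boundary. Stack twice more on boundary faces containing $e$. Each time $r\ge1$, so we get at least $4\cdot75^2=22500>2.45^{11}$ vertex discs. ∎

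## 6. Proofs of (d) and (e): Fibonacci coordinates

In this section we use only the coordinates $t_0,q_{01},t_3$ of each tetrahedron, written $[x|y|z]$, and set the others to zero. All such solutions are admissible. (They are the usual surfaces dual to non-negative 1-cocycles.) The middle column of (1) vanishes, and the other two give each face a pair:
$$012:(x,\,y),\qquad 123:(y,\,z),\qquad 013:(x,\,y+z),\qquad 023:(x+y,\,z).\tag{2}$$
By Fact 1, if the solutions of this form make up a single ray, then its smallest nonzero integer point is a vertex surface.

### Proof of (d)

Start from $B_1$, with tetrahedron $\Delta_1$, and form $B_n$ by the gluings
$$\Delta_{i+1}(012)=\Delta_i(023),\qquad \Delta_{i+1}(123)=\Delta_i(013)\qquad(1\le i<n).$$

By Fact 2, $B_1$ is a manifold. It has three edges: $01=12=23$, $02=13$ and $03$. Suppose that $01=23$ and $02=13$ in $\Delta_i$. Then both gluings send edge $12$ of $\Delta_{i+1}$ to the same edge, so the step is a layering. They send edges $01,23$ of $\Delta_{i+1}$ to $\Delta_i(02)=\Delta_i(13)$, and edges $02,13$ to $\Delta_i(03)$, so the two identities persist. Thus $B_n$ is a one-vertex manifold with $n+2$ edges. Its three boundary edges are $01=23$, $02=13$ and $03$ of $\Delta_n$.

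By (2), the matching equations are
$$x_1=y_1=z_1,\qquad x_{i+1}=x_i+y_i,\qquad y_{i+1}=x_i=z_i,\qquad z_{i+1}=y_i+z_i.$$
Their solutions are exactly
$$[x_i|y_i|z_i]=\lambda\,[F_{i+1}|F_i|F_{i+1}],\qquad\lambda\ge0.\tag{3}$$
So $\lambda=1$ gives a vertex surface with maximum coordinate $F_{n+1}$.

In $B_1$ this surface is a chain of a triangle, a quadrilateral and a triangle, so it is a disc. In each later tetrahedron, a triangle meets the attaching disc $012\cup123$ in one side. A quadrilateral meets it in two sides joined at edge $12$. By Fact 3 the surface remains a disc. ∎

### Proof of (e)

Take three tetrahedra carrying the three arrangements of the symbols $u,u,v$. By (2), their faces have the following pairs.

| | $012$ | $123$ | $013$ | $023$ |
|---|---|---|---|---|
| $X=[v\vert u\vert u]$ | $(v,u)$ | $(u,u)$ | $(v,2u)$ | $(u+v,u)$ |
| $Y=[u\vert v\vert u]$ | $(u,v)$ | $(v,u)$ | $(u,u+v)$ | $(u+v,u)$ |
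| $Z=[u\vert u\vert v]$ | $(u,u)$ | $(u,v)$ | $(u,u+v)$ | $(2u,v)$ |

Glue faces that have the same formal pair. These five gluings form the *plug*. (It is the standard three-tetrahedron prism, glued up into a Möbius band times a circle, but we do not need this.) Put $m=n-3$, and form the closed triangulation $C_n$ by gluing the two remaining faces to $B_m$:
$$X(013)=\Delta_m(023),\qquad Z(023)=\Delta_m(013).$$

**The manifold.** The last two gluings send every vertex of $X$ and $Z$, except $X(2)$ and $Z(1)$, to the vertex of $B_m$. In the plug, $Z(1)=X(2)=Y(3)=X(3)$, and every vertex of $Y$ is glued to a vertex of $X$. So $C_n$ has one vertex.

Label edge $ij$ of $X$, $Y$ or $Z$ by the formal sum of entries $i+1,\dots,j$ of its triple. A face with pair $(p,q)$ then has edge labels $p,q,p+q$. Label the boundary edges $01$, $02$, $03$ of $\Delta_m$ by $2u$, $v$, $2u+v$ respectively. All seven gluings preserve labels. So the $m+2$ edges of $B_m$ stay distinct, and the labels $u$ and $u+v$ supply two more. There are thus at least $m+4=n+1$ edges, and $C_n$ is a manifold by Fact 2.

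**The surface.** Give $X,Y,Z$ unknown triples $[X_1|X_2|X_3]$, $[Y_1|Y_2|Y_3]$, $[Z_1|Z_2|Z_3]$. The three gluings among the faces $012$ and $123$, together with the second entry of $X(023)=Y(023)$, give
$$X_1=Y_2=Z_3,\qquad Z_1=X_2=Y_3=X_3=Z_2=Y_1.$$
So the solutions in the plug are exactly those in the table, for real $u,v\ge0$. By (2) and (3), the last two gluings say
$$2u=\lambda F_{n-2},\qquad v=\lambda F_{n-1}.$$
The solutions therefore form a single ray. Its smallest nonzero integer point has $\lambda=1$ if $F_{n-2}$ is even, that is, if $n\equiv2\pmod3$. Otherwise it has $\lambda=2$. This point is a vertex surface, and its maximum coordinate is $v=\lambda F_{n-1}$. ∎

**Remark.** For $n=4,6,7,9,10$, part (e) gives $4,10,16,42,68$. These equal the maxima over all closed triangulations of those sizes, as found by the census in [2, Table 2].
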